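\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{jrtheorem}{Theorem (Johnson-Leung and Roberts)}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Av}{{\rm Av}}
\newcommand{\Sw}{{\rm Sw}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\m}{\mathbf m}
\newcommand{\e}{\mathbf e}
\newcommand{\A}{\mathcal A}
\newcommand{\tp}{{}^t}

\begin{document}

\title{Twisting of paramodular vectors for odd orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $F$ be a $p$-adic field, let $n\geq 2$, and let $\chi$ be a character of $F^\times$ of conductor $c>0$, not necessarily quadratic. For every smooth representation of the split group $\SO(2n+1,F)$ we construct an operator that twists paramodular vectors of level $m$ by $\chi$ and takes values in level $\max(m+(2n-2)c,2nc)$. We determine its kernel, compute the zeta integrals of the twist, and prove that the level cannot be lowered for any $n$, $m$ or $\chi$. For $n=2$ and quadratic $\chi$ the operator is that of Johnson-Leung and Roberts.
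\end{abstract}
\maketitle

\section{Introduction}

If $\sum a(k)e^{2\pi ikz}$ is an elliptic cusp form and $\chi$ is a Dirichlet character, then $\sum \chi(k)a(k)e^{2\pi ikz}$ is again a cusp form, of a level that is known in advance (Proposition 3.64 of \cite{Sh}). At a prime where $\chi$ ramifies, this twist is given by a local operator that does not depend on the form, and it replaces the local zeta integral by a constant.

Let $F$ be a finite extension of $\mathbb Q_p$, let $n\geq2$, and let $(\pi,V)$ be a smooth representation of the split group $\SO(2n+1,F)$. Let $V(m)$ be the space of vectors fixed by the paramodular group of level $m$ of Gross \cite{G}. Let $\chi$ be a character of $F^\times$ of conductor $c>0$, normalized to be $1$ on a uniformizer $\varpi$. In section \ref{notationsec} we define a space $V(M,\chi)$ of $\chi$-twisted vectors of level $M$. If $\chi$ is quadratic, it is the space of paramodular vectors of level $M$ in $\chi\otimes\pi$. For $\SO(5)\cong{\rm PGSp}(4)$ the following is proved in \cite{JR1}.

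\begin{jrtheorem}
Let $n=2$, let $\chi$ be quadratic, and let $N=\max(m+2c,4c)$. There is an explicit twisting operator $V(m)\to V(N,\chi)$. If $\pi$ is irreducible and generic, then the zeta integral of the twist of a Whittaker function $W\in V(m)$ is an explicit non-zero multiple of $W(1)$, and the image of the operator is one-dimensional when $V(m)\neq0$.
\end{jrtheorem}

We extend this to every rank, every ramified character and every smooth representation. For irreducible generic $\pi$ we also compute the twist on the whole diagonal torus. These values are recorded by the series
\begin{equation}\label{psieq}
\Psi(W;X)=\sum_{\lambda_1\geq\dots\geq\lambda_n}W(\varpi^\lambda)\,q^{\sum_i(n-i)\lambda_i}\,s_\lambda(X_1,\dots,X_n),
\end{equation}
where $\lambda\in\Z^n$ and $s_\lambda$ is the Schur function; this is a Rankin--Selberg integral for $\SO(2n+1)\times\GL(n)$. If $\phi$ is the $L$-parameter of $\pi$, let $a_\chi$ be the conductor of $\phi\otimes\chi$, and define the polynomial $E_\chi$ by $E_\chi(q^{1/2-s})=L(s,\phi\otimes\chi)^{-1}$. The operator $T_\chi$ is defined in \eqref{twisteq}. The constant $C_\chi$, given in \eqref{consteq}, is a positive multiple of the $n(n+1)/2$-th power of the Gauss sum of $\chi$.

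\begin{maintheorem}
Let $n\geq2$ and $m\geq0$, let $\chi$ have conductor $c>0$, and let
$$N=\max\big(m+(2n-2)c,\;2nc\big).$$
For every smooth representation $(\pi,V)$ of $\SO(2n+1,F)$ the operator $T_\chi$ maps $V(m)$ to $V(N,\chi)$, and the following hold.
\begin{enumerate}
\item[i)] For $v\in V(m)$, we have $T_\chi(v)=0$ if and only if every Whittaker functional on $V$ vanishes at $v$. In particular, for irreducible $\pi$ the image is at most one-dimensional, and it is zero if $\pi$ is not generic.
\item[ii)] If $V$ is a space of Whittaker functions and $W\in V(m)$, then the twisted zeta integral \eqref{zetaeq} of $T_\chi(W)$ is
$$Z(s,T_\chi(W),\chi)=(1-q^{-1})\,C_\chi W(1).$$
\item[iii)] Let $\pi$ be irreducible and generic, and let $W\in V(m)$. If $\chi^2\neq1$, then $\Psi(T_\chi(W);X)=C_\chi W(1)$. If $\chi^2=1$, then
\begin{equation}\label{maineq}
\Psi(T_\chi(W);X)=C_\chi W(1)\,\frac{\prod_{i<j}(1-q^{-1}X_iX_j)}{\prod_iE_\chi(X_i)}
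\sum_{\substack{\epsilon\in\{\pm1\}^n\\ \epsilon_1\cdots\epsilon_n=1}}
\frac{\prod_{\epsilon_i=-1}X_i^{N-a_\chi}\prod_iE_\chi(X_i^{\epsilon_i})}{\prod_{i<j}(1-X_i^{\epsilon_i}X_j^{\epsilon_j})}.
\end{equation}
\item[iv)] For every $n$, $m$ and $\chi$ there is an irreducible, tempered, generic $\pi$ such that $T_\chi$ is non-zero on $V(m)$ and $V(M,\chi)=0$ for all levels $M<N$.
\end{enumerate}
\end{maintheorem}

The sequels \cite{JR2} and \cite{JR3} apply the operator of \cite{JR1} to Siegel modular forms; they also concern $n=2$ and quadratic $\chi$. Part iii) gives new information even in that case, because the zeta integral in \cite{JR1} determines the twist only modulo the image of the level raising operator $\eta$ of \cite{RS}. Cheng \cite{C1} computed $\Psi$ for the newform, and showed that $\theta$, $\theta'$ and $\eta$ multiply $\Psi$ by $q(X_1+X_2)$, $q(1+X_1X_2)$ and $qX_1X_2$. Thus for $n=2$ formula \eqref{maineq} expresses $T_\chi(W)$ in terms of the newform of $\chi\otimes\pi$. For $n=2$ and $\chi^2\neq1$, the groups defining $V(M,\chi)$ are the quasi-paramodular groups of Okazaki \cite{O}.

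The description of the image in \cite{JR1} rests on the newform theory of \cite{RS}. We do not use its analog in higher rank, Gross's conjecture, for which see \cite{C2}. Several ingredients of our proof come from earlier work. The calculation in section \ref{mirsec} is a variant of the local Birch lemma of \cite{KMS} and \cite{J}. The passage to the mirabolic group is due to Gelbart and Piatetski-Shapiro \cite{GPR}. The use of \eqref{psieq} and its functional equation follows \cite{JPSS}, \cite{T} and \cite{C1}.

We note that iv) concerns a level that works for all $\pi$ at once. As for $\GL(2)$, the conductor of a particular twist can be smaller than $N$. We do not treat representations of ${\rm GSpin}(2n+1,F)$ with non-trivial central character.

\section{Notation and preliminaries}\label{notationsec}

Let $\OF$ be the ring of integers of $F$, let $\p=\varpi\OF$, and let $q=\#\OF/\p$. Fix a character $\psi$ of $F$ that is trivial on $\OF$ and not on $\p^{-1}$. The measure $dt$ on $F$ gives $\OF$ volume $1$, and $d^\times t=dt/|t|$. Compact groups of matrices carry their Haar measure of volume $1$.

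Throughout, $\chi$ is a character of $F^\times$ with $\chi(\varpi)=1$. This costs nothing, since an unramified twist of $\chi$ only shifts the variable $s$. We write $c$ and $e$ for the conductors of $\chi$ and $\chi^2$, and put $e'=\max(e,1)$. Thus $e=0$ exactly when $\chi^2=1$. If $c>0$, then $\int_{\OF^\times}\chi(t)\psi(yt)\,dt$ is non-zero exactly when $y\in\varpi^{-c}\OF^\times$, and its value at $y=\varpi^{-c}$ is the Gauss sum $\mathfrak g(\chi)$.

Let $G$ be the special orthogonal group of the form $\tp\xi x+t^2$ on the space of $(x,t,\xi)\in F^n\oplus F\oplus F^n$. We write its elements as block matrices $(k_{ij})_{1\leq i,j\leq3}$. Let $H\cong\SO(2n,F)$ be the stabilizer of $(0,1,0)$. For $a\in\GL(n,F)$, a column vector $y$, and an alternating matrix $b$, put $\m(a)=\diag(a,1,\tp a^{-1})$ and
\begin{gather*}
u(y)=\begin{bmatrix}1&2y&-y\,\tp y\\&1&-\tp y\\&&1\end{bmatrix},\qquad
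z(b)=\begin{bmatrix}1&&b\\&1&\\&&1\end{bmatrix},\qquad
w_l=\begin{bmatrix}&&\varpi^{-l}\\&(-1)^n&\\\varpi^l&&\end{bmatrix},\\
\bar u(y)=\begin{bmatrix}1&&\\-\tp y&1&\\-y\,\tp y&2y&1\end{bmatrix},\qquad
\bar z(b)=\begin{bmatrix}1&&\\&1&\\b&&1\end{bmatrix}.
\end{gather*}
Let $Z$ and $\bar Z$ be the groups of all $z(b)$ and all $\bar z(b)$. The subgroups $Z(\p^j)$ and $\bar Z(\p^j)$ are defined by $b\equiv0 \bmod \p^j$. Let $R=u(F^n)Z$, $\bar R=\bar u(F^n)\bar Z$ and $Q=\m(\GL(n,F))R$. For $\lambda\in\Z^n$ we write $\varpi^\lambda$ for $\diag(\varpi^{\lambda_i})$ and for its image under $\m$.

Let $P_{r+1}$ be the mirabolic group of all $\left[\begin{smallmatrix}a&y\\&1\end{smallmatrix}\right]$ with $a\in\GL(r,F)$ and $y\in F^r$. Its upper triangular unipotent subgroup has the character $\psi(a_{12}+\dots+a_{r-1,r}+y_r)$. The map $u(y)\m(a)\mapsto\left[\begin{smallmatrix}a&y\\&1\end{smallmatrix}\right]$ identifies $Q/Z$ with $P_{n+1}$. By pullback we get a maximal unipotent subgroup $U$ of $G$ and a character $\psi_U$. Whittaker functionals and functions are taken with respect to these characters. Thus the Whittaker functionals on a representation $V$ of $G$ are the same as those on the $P_{n+1}$-module $V_Z$ of $Z$-coinvariants.

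For $l\geq0$ the paramodular group is
$$
K(l)=G\cap\begin{bmatrix}\OF&2\OF&\p^{-l}\\\p^l&1+2\p^l&\OF\\\p^l&2\p^l&\OF\end{bmatrix}.
$$
It consists of the elements that preserve the lattice $L_l=\OF^n\oplus\p^l\oplus\varpi^l\OF^n$ and act trivially on $L_l^\#/L_l$, where $L_l^\#=\OF^n\oplus\frac12\OF\oplus\varpi^l\OF^n$ is the dual lattice for the form scaled by $\varpi^{-l}$. The group $H\cap K(l)$ is hyperspecial in $H$ and is normalized by the involution $w_l$. The image of $Q\cap K(l)$ in $P_{n+1}$ is $P_{n+1}(\OF)$.

For $0\leq j\leq l$ let $K(l;j)$ be the subgroup of $K(l)$ defined by $k_{31}\equiv0 \bmod\p^{l+j}$. Let $j\geq1$ and $J=K(l;j)$. Then $k\mapsto k_{11}$ is multiplicative modulo $\p^j$ on $J$, so that $k_{11}\in\GL(n,\OF)$. Hence
\begin{equation}\label{iwahorieq}
J=(J\cap\bar R)\,\m(\GL(n,\OF))\,(J\cap R),
\end{equation}
where $J\cap\bar R=\bar u(\varpi^l\OF^n)\bar Z(\p^{l+j})$ and $J\cap R=u(\OF^n)Z(\p^{-l})$. The group $H\cap J$ factors in the same way. For $l\geq1$ we also have
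\begin{equation}\label{HKeq}
K(l)=(H\cap K(l))\,K(l;1).
\end{equation}
Indeed, if $k\in K(l)$ and $k^{-1}$ sends $(0,1,0)$ to $(2x,1+2t,2\xi)$, then so does the element $u((1+t)^{-1}x)\bar u(\xi)$ of $K(l;1)$.

If $e=0$, we regard $\chi$ as a character of $G$ by composing with the spinor norm. If $e>0$, we put $\chi(k)=\chi(\det k_{11})$ for $k\in K(l;e)$. In both cases $\chi(\m(a))=\chi(\det a)$, and $\chi$ is $1$ on elements of $R$ and $\bar R$.

\begin{lemma}\label{charlemma}
If $l\geq e>0$, then $\chi$ is a character of $K(l;e)$.
\end{lemma}
\begin{proof}
By \eqref{iwahorieq} it suffices to show that $\chi(r\bar r)=1$ for $\bar r=\bar z(b)\bar u(\eta)$ in $K(l;e)$ and $r$ in a set of generators of $K(l;e)\cap R$. If $r=u(y)$, then $\det(r\bar r)_{11}=(1-\tp\eta y)^2$. If $r=z(\beta(E_{ij}-E_{ji}))$, where the $E_{ij}$ are matrix units, then $\det(r\bar r)_{11}=(1-\beta b_{ij})^2$. Both are squares of elements of $1+\p^e$.
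\end{proof}

Let $(\pi,V)$ be a smooth representation of $G$. We let $V(m)=V^{K(m)}$, and for $M\geq ne$ we define
$$
V(M,\chi)=\{v\in V:\ \pi(k)v=\chi(k)^{-1}v\ \text{ for } k\in K(M-(n-1)e;e)\}.
$$
For a compact group $J$ on which $\chi$ is defined, put $\Av_J v=\int_J\chi(k)\pi(k)v\,dk$.

The twisted zeta integral of a Whittaker function $W$ is
\begin{equation}\label{zetaeq}
Z(s,W,\chi)=\int\limits_{F^\times}\int\limits_{F^{n-1}}W(\m(\begin{bmatrix}t&\\y&1_{n-1}\end{bmatrix}))\chi(t)|t|^{s-n+1/2}\,dy\,d^\times t.
\end{equation}
If $W\in V(M,\chi)$, then the integrand vanishes unless $y$ is integral. To see this, work upward from the last row: once the entries of $y$ below row $i$ have been removed, invariance under the integral unipotent elements in column $i+1$ of $P_{n+1}$ forces row $i$ to be integral. Therefore
\begin{equation}\label{zetasumeq}
Z(s,W,\chi)=(1-q^{-1})\sum_{k\in\Z}W(\varpi^{(k,0,\dots,0)})\,q^{-k(s-n+1/2)}.
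\end{equation}

Now let $(\pi,V)$ be a smooth representation of $H$ and let $l\in\Z$. Let $V[l,\chi]$ be the space of $v$ that are fixed by $Z(\p^{-l})$ and $\bar Z(\p^{l+e'})$ and satisfy $\pi(\m(a))v=\chi(\det a)^{-1}v$ for $a\in\GL(n,\OF)$. The next lemma belongs to the theory of types; compare \cite{R}. We give a proof that is valid for every $p$.

\begin{lemma}\label{typelemma}
Let $(\pi,V)$ be a smooth representation of $H$.
\begin{enumerate}
\item[i)] The map $V[l,\chi]\to V_Z$ is injective.
\item[ii)] Let $e>0$, $v\in V[l,\chi]$ and $j\leq l$. Then $\Av_{\bar Z(\p^{j+e})}v$ and $q^{-(l-j)n(n-1)/2}v$ have the same image in $V_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e=0$, then after twisting by $\chi$ the vectors in $V[l,\chi]$ are fixed by an Iwahori subgroup $\mathcal I$. The map $V^{\mathcal I}\to V_{U\cap H}$ is injective, because the double cosets of $\mathcal I$ are invertible in its Hecke algebra. This proves i) in this case.

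Let $e>0$, and put $J=\m(\GL(n,\OF))Z(\p^{-l})$. We claim that $\Av_J\pi(\bar z(b))v=0$ if $b\not\equiv0\bmod\p^{l+e}$. Conjugating by $\GL(n,\OF)$, we may assume that $b$ is block diagonal with first block $\beta\omega$, where $\omega=E_{12}-E_{21}$ and $\beta\notin\p^{l+e}$. Choose a unit $t$ with $1-t\in\p^{e-1}$ and $\chi(t)^2\neq1$. Then $y=(1-t)/\beta$ lies in $\p^{-l}$, and
$$
\bar z(b)z(y\omega)=z(t^{-1}y\omega)\,\m(\diag(1,t^{-1},1,\dots,1))\,\bar z(b)\,\m(\diag(t^{-1},1,\dots,1)).
$$
So $\Av_J\pi(\bar z(b))v$ equals $\chi(t)^2$ times itself, which proves the claim. It follows that
$$\Av_{Z(\p^{-l})}\Av_{\bar Z(\p^{j+e})}v=q^{-(l-j)n(n-1)/2}v,$$
and this gives ii). Conjugation by $w_0$ interchanges $Z$ with $\bar Z$ and $\chi$ with $\chi^{-1}$. Hence $\Av_{\bar Z(\p^{l+e})}\Av_{Z(\p^{-j})}v$ is a non-zero multiple of $v$ for all $j\geq l$. If $v$ maps to zero in $V_Z$, then $\Av_{Z(\p^{-j})}v=0$ for large $j$, and so $v=0$.
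\end{proof}

\section{Twist for the mirabolic group}\label{mirsec}

In this section $c>0$. For $r\geq0$ define $g_r=\left[\begin{smallmatrix}d&x\\&1\end{smallmatrix}\right]\in P_{r+1}$, with $d$ diagonal, by
\begin{equation}\label{xdeq}
x_i=\varpi^{-(r+1-i)c},\qquad d_i=\varpi^{(2i-r-1)c}\qquad(1\leq i\leq r).
\end{equation}
Let $Y$ be a smooth $P_{r+1}$-module and let $v\in Y$ be fixed by $P_{r+1}(\OF)$. We define
$$S_r(v)=\int\limits_{P_{r+1}(\OF)}\chi(\det k)\,kg_rv\,dk.$$
For $r\geq1$ let $Y'$ be the $P_r$-module of coinvariants for the character $y\mapsto\psi(y_r)$ of $F^r$, and write $v\mapsto v'$ for the projection. Put $\gamma_r=(1-q^{-r})^{-1}q^{-cr(r-1)/2}\mathfrak g(\chi)^r$.

\begin{lemma}\label{steplemma}
Let $r\geq1$ and $j\in\Z$, and regard $\varpi^j$ as a scalar in $\GL(r,F)$. Then $(\varpi^jS_r(v))'$ is zero if $j\neq0$, and is $\gamma_rS_{r-1}(v')$ if $j=0$.
\end{lemma}
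\begin{proof}
The vector $\varpi^jS_r(v)$ is fixed by the translations in $\varpi^j\OF^r$, which settles the case $j<0$. If $j\geq0$, then
$$
(\varpi^jS_r(v))'=\int\limits_{\GL(r,\OF)}\chi(\det k)\,\psi\Big(\varpi^j\sum_ik_{ri}x_i\Big)\,(\varpi^jkdv)'\,dk.
$$
The diagonal matrices $t$ with unit entries fix $dv$. Replacing $k$ by $kt$ and averaging over $t$ produces $r$ Gauss integrals. So only those $k$ contribute for which $\varpi^jk_{ri}\in\varpi^{(r-i)c}\OF^\times$ for all $i$. The condition for $i=r$ forces $j=0$.

Let $\e_1,\dots,\e_r$ be the standard basis, and define $\alpha,\beta\in\GL(r,\OF)$ by
$$
\alpha\e_i=\e_i-\varpi^c\e_{i+1},\quad \beta\e_i=\varpi^c\e_i-\e_{i+1}\quad(i<r),\qquad \alpha\e_r=\e_r,\quad\beta\e_r=\e_1.
$$
Comparing columns shows that $d\beta=\alpha g_{r-1}$. We have $\det\alpha=1$, and the last row of $\alpha^{-1}$ is $(\varpi^{(r-i)c})_i$. Thus the contributing $k$ are uniquely of the form $k_1\alpha^{-1}t$ with $k_1\in P_r(\OF)$. The last row of $k$ is equidistributed on the primitive vectors, so on this set
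$$dk=(1-q^{-r})^{-1}q^{-cr(r-1)/2}\,dk_1\,dt_1\cdots dt_r.$$
The integral over $t$ gives $\mathfrak g(\chi)^r$. Since $\alpha^{-1}dv=g_{r-1}v$, the integral over $k_1$ gives $S_{r-1}(v')$.
\end{proof}

\begin{theorem}\label{mirtheorem}
Let $Y$ be a smooth $P_{r+1}$-module and let $v\in Y$ be fixed by $P_{r+1}(\OF)$. For every Whittaker functional $\ell$ on $Y$ and every $\lambda\in\Z^r$,
$$\ell(\varpi^\lambda S_r(v))=\delta_{\lambda,0}\,\gamma_1\cdots\gamma_r\,\ell(v).$$
If every Whittaker functional vanishes at $v$, then $S_r(v)=0$.
\end{theorem}
\begin{proof}
We use induction on $r$; the case $r=0$ is trivial. The modules $Y$ and $Y'$ have the same Whittaker functionals. Since $\varpi^\lambda$ is the product of an element of $P_r$ and the scalar $\varpi^{\lambda_r}$, the formula follows from Lemma \ref{steplemma}.

Suppose that every Whittaker functional vanishes at $v$. Then $S_{r-1}(v')=0$ by induction. Every non-trivial character of $F^r$ is conjugate to $\psi(y_r)$ under some $\varpi^jk$ with $k\in\GL(r,\OF)$. By Lemma \ref{steplemma}, $S_r(v)$ maps to zero in the coinvariants for each such character. In the coinvariants for the trivial character it has the same image as $\int_{\GL(r,\OF)}\chi(\det k)kdv\,dk$, which is zero by the substitution $k\mapsto kt$. A smooth $F^r$-module is the space of compactly supported sections of a sheaf whose stalks are these coinvariants \cite{BZ}. Hence $S_r(v)=0$.
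\end{proof}

\section{Zeta integrals}\label{zetasec}

In this section $\chi$ may be trivial, and $(\pi,V)$ is an irreducible generic representation of $G$ in its Whittaker model. Its parameter $\phi$ is a symplectic Weil--Deligne representation of dimension $2n$ \cite{JS}. Let $\A=\C[X_1^{\pm1},\dots,X_n^{\pm1}]$, and put
$$\Delta_t=\prod_{i<j}(1-tX_iX_j),\qquad \mathbf E_\chi=\prod_iE_\chi(X_i).$$
We call a prime divisor of $(\C^\times)^n$ \emph{vertical} if it has the form $X_i=\alpha$.

Let $Y^0$ be the space of $\GL(n,\OF)$-fixed vectors in $V_Z\otimes\chi(\det)|\det|^{-(n-1)/2}$. The series \eqref{psieq} defines a map from $Y^0$ to $\C[[X_1,\dots,X_n]][(X_1\cdots X_n)^{-1}]$. If $W$ is fixed by $u(\OF^n)$, then $W(\varpi^\lambda)=0$ for $\lambda_n<0$, so $\Psi(W)$ is a power series. The ring $\A^{S_n}$ acts on $Y^0$ by the Satake isomorphism. We normalize this so that the double coset of $\diag(\varpi1_r,1_{n-r})$ corresponds to $q^{r(n-r)/2}$ times the $r$-th elementary symmetric function of the $X_i^{-1}$. By Shintani's formula for the action of these double cosets on Whittaker functions and Pieri's rule, $\Psi$ is $\A^{S_n}$-linear.

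\begin{lemma}\label{rationallemma}
There is a non-zero polynomial $\Phi$ in one variable such that $\prod_i\Phi(X_i)$ multiplies $\Psi(Y^0)$ into $\A$ and annihilates the kernel of $\Psi$ on $Y^0$. If no unramified twist of $\chi^{\pm1}$ occurs in the cuspidal support of $\pi$, then we may take $\Phi=1$.
\end{lemma}
\begin{proof}
We recall the structure of the $P_{n+1}$-module $V_Z$; see \cite{BZ}, \cite{GPR} and section 3.2 of \cite{C2}. It has finite length. It contains the representation $\mathcal S$ compactly induced from $\psi_U$, and the Whittaker functional restricts to evaluation at $1$ on $\mathcal S$. Each other constituent is compactly induced from a representation $\sigma(a)\psi(u)$ of the group of all $\left[\begin{smallmatrix}a&*\\&u\end{smallmatrix}\right]$, where $a\in\GL(j,F)$, $j\geq1$, and $u$ is upper triangular unipotent. Up to an unramified twist, $\sigma$ is the $\GL(j)$ factor of a constituent of a Jacquet module of $\pi$.

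On the part of $Y^0$ coming from $\mathcal S$, the map $\Psi$ is injective with values in $\A$. The restriction to $\GL(n,F)$ of any other constituent is parabolically induced from $\GL(j)\times\GL(n-j)$, with an unramified twist of $\sigma$ as first factor. It contributes nothing to $Y^0$ unless $\chi\otimes\sigma$ is unramified. In that case its contribution is annihilated by $\prod_i(X_i-\alpha)$, where $\alpha$ is one of the suitably normalized Satake parameters of $\chi\otimes\sigma$. Let $\Phi$ be the product of these factors $X-\alpha$.
\end{proof}

We recall the local functional equation. Let $\tau$ be an irreducible generic representation of $\GL(n,F)$ with $\psi^{-1}$-Whittaker functional $\ell_\tau$. Let $f$ lie in the representation of $H$ unitarily induced from $\tau|\det|^{s-1/2}$ on $Q\cap H$. Put
$$
I(W,f)=\int\limits_{(U\cap H)\backslash H}W(h)\,\ell_\tau(f(h))\,dh,\qquad f^*(h)=\int\limits_Zf(w_0zhw_0)\,dz.
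$$
Then $f^*$ lies in the representation induced from $\tau(\tp a^{-1})|\det a|^{1/2-s}$. For a suitable measure on $Z$ we have, by meromorphic continuation,
\begin{equation}\label{soudryeq}
\gamma(2s-1,\tau,\wedge^2,\psi)\,I(\pi(w_0)W,f^*)=\pm\gamma(s,\phi\otimes\phi_\tau,\psi)\,I(W,f).
\end{equation}
Here $\phi_\tau$ is the parameter of $\tau$, and the sign depends only on $n$ and on the central character of $\tau$ at $-1$. This is due to Soudry \cite{So}, Jiang and Soudry \cite{JS}, and Kaplan \cite{K}; see also section 4 of \cite{C1}.

If $W$ transforms under $\m(\GL(n,\OF))$ by $\chi^{-1}$, define
$$
\Xi_\chi(W)=\mathbf E_\chi\Psi(W)/\Delta_{1/q}\quad\text{if }e=0,\qquad \Xi_\chi(W)=\mathbf E_\chi\Psi(W)\quad\text{if }e>0.
$$
For $e=0$ the functional equation below is in \cite{C1}.

\begin{lemma}\label{felemma}
Let $l\geq e$ and $M=l+(n-1)e$. There is a constant $C\neq0$ such that, for all $W\in V$ transforming under $H\cap K(l;e)$ by $\chi^{-1}$,
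\begin{equation}\label{feeq}
\Xi_{\chi^{-1}}(\pi(w_l)W;X^{-1})=C\,(X_1\cdots X_n)^{a_\chi-M}\,\Xi_\chi(W;X).
\end{equation}
All poles of the rational function $\Xi_\chi(W)$ are vertical.
\end{lemma}
\begin{proof}
We write $\doteq$ for equality up to a non-zero constant independent of $W$ and $X$. Let $\tau$ be the twist by $\chi$ of an unramified representation with unitary Satake parameters $\alpha_i$ and spherical vector $\xi$, where $\ell_\tau(\xi)=1$. Put $X_i=q^{1/2-s}\alpha_i$. Then
$$\gamma(s,\phi\otimes\phi_\tau,\psi)\doteq(X_1\cdots X_n)^{a_\chi}\,\mathbf E_\chi(X)/\mathbf E_{\chi^{-1}}(X^{-1}).$$
Let $J=H\cap K(l;e)$. Let $f$ be supported on $(Q\cap H)J$, with $f(k)=\chi(k)\xi$ for $k\in J$. By Shintani's formula for spherical Whittaker functions, $I(W,f)\doteq\Psi(W;X)$.

Suppose that $e=0$. Then $f^*$ transforms by $\chi$ under the hyperspecial group $w_0Jw_0$, and $f^*(1)\doteq(\Delta_{1/q}/\Delta_1)\xi$ by the Gindikin--Karpelevich formula. Also $\gamma(2s-1,\tau,\wedge^2,\psi)=\Delta_1(X)/\Delta_{1/q}(X^{-1})$. So the left side of \eqref{soudryeq} is
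$$\doteq\Delta_{1/q}(X)\,\Psi(\pi(w_0)W;X^{-1})/\Delta_{1/q}(X^{-1}).$$

Suppose that $e>0$, and let $V^*$ be the principal series containing $f^*$. Then $f^*\in V^*[-l-e,\chi]$. By the geometric lemma of \cite{BZ}, $V^*_Z$ is filtered by principal series of $\GL(n,F)$ indexed by the even sign changes. Since $\chi\neq\chi^{-1}$ on $\OF^\times$, only one of them has a vector transforming under $\GL(n,\OF)$ by $\chi(\det)^{-1}$. By Lemma \ref{typelemma}, $V^*[-l-e,\chi]$ is therefore the line spanned by the section supported on $(Q\cap H)w_0Jw_0$. Moreover $f^*(1)=\int_{\bar Z}f(\bar z)\,d\bar z\doteq\xi$, and $\gamma(2s-1,\tau,\wedge^2,\psi)\doteq\prod_{i<j}(X_iX_j)^e$. So the left side of \eqref{soudryeq} is
$$\doteq(X_1\cdots X_n)^{(n-1)e}\,\Psi(\pi(w_0)W;X^{-1}).$$

Since $w_l=\m(\varpi^{-l})w_0$, we have $\Psi(\pi(w_l)W;X)\doteq(X_1\cdots X_n)^l\Psi(\pi(w_0)W;X)$. This proves \eqref{feeq} in both cases. By Lemma \ref{rationallemma}, a non-vertical pole can occur only if $e=0$. By \eqref{feeq} it would then be a common factor of $\Delta_{1/q}(X)$ and $\Delta_{1/q}(X^{-1})$, and there is none.
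\end{proof}

\begin{lemma}\label{lowerlemma}
Let $\pi$ be tempered and let $W\in V(M,\chi)$. Then $\Xi_\chi(W)$ is a polynomial. If it is non-zero, then $M\geq a_\chi$.
\end{lemma}
\begin{proof}
Let $l=M-(n-1)e$. Both $W$ and $\pi(w_l)W$ are fixed by $u(\OF^n)$, so both series $\Psi$ are power series. The value at $\varpi^\lambda$ of a Whittaker function of a tempered representation is bounded by a polynomial in $\lambda$ times $q^{-\sum(n-i+1/2)\lambda_i}$ \cite{D}. Hence both series converge when all $|X_i|<q^{1/2}$. A pole of $\Xi_\chi(W)$ along $X_i=\alpha$ would thus have $|\alpha|\geq q^{1/2}$, and by \eqref{feeq} also $|\alpha|\leq q^{-1/2}$. So both functions $\Xi$ in \eqref{feeq} lie in $\A$. Being power series, they are polynomials. The left side of \eqref{feeq} is then a polynomial in the $X_i^{-1}$, which forces $a_\chi\leq M$ if $\Xi_\chi(W)\neq0$.
\end{proof}

\begin{lemma}\label{conductorlemma}
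Let $\pi$ be tempered, let $c>0$, and suppose that some $W\in V(m)$ has $W(1)\neq0$. Then $a_\chi+\deg E_\chi\leq\max(m+(2n-2)c,2nc)$.
\end{lemma}
\begin{proof}
Write $a(\cdot)$ and $\Sw(\cdot)$ for the Artin and Swan conductors. Lemma \ref{lowerlemma} for the trivial character gives $a(\phi)\leq m$. By the definition of the conductor, $a_\chi+\deg E_\chi=2n+\Sw(\phi\otimes\chi)$.

Write $\phi=\phi_1\oplus\phi_2$, where $\phi_1$ has slopes greater than $c-1$ and $\phi_2$ has slopes at most $c-1$. The two summands are orthogonal for the symplectic form, so $h=\dim\phi_1$ is even. The character $\chi$ has slope $c-1$. Twisting by it preserves the slopes of $\phi_1$ and keeps those of $\phi_2$ at most $c-1$. Since $a(\phi_1)=h+\Sw(\phi_1)$, we get
$$2n+\Sw(\phi\otimes\chi)\leq a(\phi_1)+(2n-h)c.$$
The right side is $2nc$ if $h=0$, and is at most $m+(2n-2)c$ if $h\geq2$.
\end{proof}

\section{Twist in rank $n$}\label{twistsec}

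From now on $c>0$, $m\geq0$ and $N=\max(m+(2n-2)c,2nc)$. Let $g=u(x)\m(d)$, with $x$ and $d$ as in \eqref{xdeq} for $r=n$. For a smooth representation $(\pi,V)$ of $G$ and $v\in V(m)$ we define
\begin{equation}\label{twisteq}
v^\chi=\Av_{Q\cap K(N)}\,\pi(g)v,\qquad T_\chi(v)=\Av_{K(N-(n-1)e;\,e)}\,v^\chi.
\end{equation}
By construction $T_\chi(v)\in V(N,\chi)$. We also put
\begin{equation}\label{consteq}
C_\chi=\kappa\,\gamma_1\cdots\gamma_n=\frac{\kappa\,q^{-c(n^3-n)/6}}{\prod_{j=1}^n(1-q^{-j})}\,\mathfrak g(\chi)^{n(n+1)/2},\qquad
\kappa=\begin{cases}\prod_{j=1}^{n-1}(1+q^{-j})^{-1}&\text{if }e=0,\\ q^{-en(n-1)^2/2}&\text{if }e>0.\end{cases}
\end{equation}
For quadratic $\chi$ we have simply $T_\chi(v)=\int_{K(N)}\chi(k)\pi(kg)v\,dk$. If also $n=2$, then the operator of \cite{JR1} is $\pm q^{2c+1}(1-q^{-2})^2\,T_\chi$.

\begin{lemma}\label{invlemma}
Let $v\in V(m)$. Then $\pi(k)v^\chi=\chi(k)^{-1}v^\chi$ for $k\in K(N;e')$. In particular, $v^\chi\in V[N,\chi]$.
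\end{lemma}
\begin{proof}
Let $\bar r=\bar z(b)\bar u(\eta)$, where $b$ and $\eta$ have entries in $\p^N$. We will find $a\in\GL(n,\OF)$ such that
\begin{equation}\label{stabeq}
\chi(\det a)=1\qquad\text{and}\qquad g^{-1}\,\bar r\,\m(a)\,g\in K(m).
\end{equation}
Then $\pi(\bar r^{-1}g)v=\pi(\m(a)g)v$, so that $\Av_{Q\cap K(N)}\pi(\bar r^{-1}g)v=v^\chi$. By \eqref{iwahorieq} this gives $v^\chi=\Av_{K(N;e')}\pi(g)v$, which proves the lemma.

Put
$$\sigma=\tp\eta x,\qquad B=b-\eta\,\tp\eta,\qquad \zeta=(2+\sigma)\eta+bx,\qquad A=1+x\,\tp\zeta.$$
The entries of $x$ lie in $\p^{-nc}$ and $N\geq2nc$. Hence $\sigma\in\p^c$ and $A$ is integral. As $\tp xbx=0$, we have $\tp\zeta x=2\sigma+\sigma^2$. Thus $\det A=(1+\sigma)^2$ and $Ax=(1+\sigma)^2x$. The matrix $a=(1+\sigma)A^{-1}$ therefore lies in $\GL(n,\OF)$, and $\chi(\det a)=1$.

The first block row of $u(-x)\bar r$ is $(A,\,-2(1+\sigma)x,\,-x\,\tp x)$. This is also the first block row of $\m(1+\sigma)u(-x)\m(a)^{-1}$. Hence
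$$u(-x)\,\bar r=\bar r_1\,\m(1+\sigma)\,u(-x)\,\m(a)^{-1}$$
for some $\bar r_1\in\bar R$, and so $g^{-1}\bar r\,\m(a)g=\m(d)^{-1}\bar r_1\m(d)\,\m(1+\sigma)$. The first block column of $u(-x)\bar r$ has entries $A$, $\tp(\eta-\zeta)$ and $B$. Since $A^{-1}=1-(1+\sigma)^{-2}x\,\tp\zeta$, the $(2,1)$ and $(3,1)$ blocks of $\m(d)^{-1}\bar r_1\m(d)$ are
$$
\tp(d\eta)-(1+\sigma)^{-1}\,\tp(d\zeta)\qquad\text{and}\qquad
dbd-(d\eta)\,\tp(d\eta)-(1+\sigma)^{-2}(dbx-\sigma d\eta)\,\tp(d\zeta).
$$
To prove \eqref{stabeq} it now suffices to show that $d\eta$, $dbx$ and $dbd$ have entries in $\p^m$. The entries of $d\eta$ have valuation at least $N-(n-1)c$, and those of $dbd$ at least $N-(2n-2)c$. The valuation of $d_ib_{ij}x_j$ is at least $N+(2i+j-2n-2)c$. Since $b$ is alternating we may assume $i\neq j$, and then $2i+j\geq4$. So all these valuations are at least $N-(2n-2)c\geq m$.
\end{proof}

\begin{lemma}\label{kernellemma}
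Let $v\in V(m)$. Then $\ell(\pi(\varpi^\lambda)v^\chi)=\delta_{\lambda,0}\,\kappa^{-1}C_\chi\,\ell(v)$ for every Whittaker functional $\ell$. If every Whittaker functional vanishes at $v$, then $T_\chi(v)=0$.
\end{lemma}
\begin{proof}
The image of $v^\chi$ in $V_Z$ is $S_n$ applied to the image of $v$. So Theorem \ref{mirtheorem} gives the formula. If all $\ell(v)$ vanish, it shows that $v^\chi$ maps to zero in $V_Z$. Then $v^\chi=0$ by Lemmas \ref{invlemma} and \ref{typelemma}.
\end{proof}

It remains to find the effect of the second average in \eqref{twisteq}.

\begin{lemma}\label{quadlemma}
Let $e=0$, let $\pi$ be irreducible and generic, and let $W\in V(m)$. Then \eqref{maineq} holds.
\end{lemma}
\begin{proof}
By Lemma \ref{kernellemma} we may assume $W(1)\neq0$, and then $\Psi(W^\chi)$ is the non-zero constant $\kappa^{-1}C_\chi W(1)$. Let $K=H\cap K(N)$. By Lemma \ref{invlemma} and \eqref{HKeq}, $T_\chi(W)=\Av_KW^\chi$.

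Let $\mathcal I\subset K$ be the Iwahori subgroup determined by $U\cap H$. Its Hecke algebra $\mathcal H$ acts on the $\mathcal I$-fixed vectors of $\chi\otimes\pi$. The Weyl group $\Omega$ of $H$ is generated by $S_n$ and the even sign changes $\epsilon$. These act by $(\epsilon f)(X)=f(X^\epsilon)$, where $X^\epsilon=(X_i^{\epsilon_i})_i$. We use the following standard facts; see \cite{HKP}.
\begin{enumerate}
\item[(a)] There is Bernstein's embedding $\vartheta:\A\to\mathcal H$. The injection of the $\mathcal I$-fixed vectors into the normalized Jacquet module for $U\cap H$ carries $\vartheta(X^{-\lambda})$ to the action of $\varpi^\lambda$.
\item[(b)] The center of $\mathcal H$ is $\vartheta(\A^\Omega)$, and $\mathcal H$ becomes a simple algebra over the fraction field of $\A^\Omega$.
\item[(c)] If $f\in\A^{S_n}$, then $\vartheta(f)$ commutes with the finite Hecke algebra of $S_n$, and Macdonald's formula reads
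$$\Av_K\vartheta(f)\Av_K=\kappa\,\vartheta\Big(\sum_\epsilon\epsilon(f\Delta_{1/q}/\Delta_1)\Big)\Av_K.$$
\end{enumerate}
By (c), $\vartheta(\A^{S_n})$ preserves $V[N,\chi]$. By (a), applied to $H$ and to $\GL(n)$, the injection $V[N,\chi]\to Y^0$ is $\A^{S_n}$-linear. By Lemma \ref{rationallemma}, the kernel of $\Psi$ on $V[N,\chi]$ is therefore annihilated by the non-zero element $\prod_i\Phi(X_i)\Phi(X_i^{-1})$ of $\A^\Omega$.

There is a $W_0\in\Av_KV$ with $\Psi(W_0)\neq0$. Indeed, by (b) the ideal $\mathcal H\Av_K\mathcal H$ contains a non-zero central element. If $\Psi$ vanished on $\Av_KV$, then a non-zero central element would annihilate $W^\chi$, contrary to $\Psi(W^\chi)\neq0$. We may take $W_0$ to be an eigenvector of $\pi(w_N)$. Put $\Xi_0=\Xi_\chi(W_0)$ and $\rho_\epsilon=\Xi_0/\epsilon\Xi_0$. By Lemma \ref{felemma}, for some constant $C'\neq0$,
\begin{equation}\label{xizeroeq}
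\Xi_0(X^{-1})=C'(X_1\cdots X_n)^{a_\chi-N}\Xi_0(X).
\end{equation}

Let $W_1\in V[N,\chi]$. Write $\Psi(W_1)/\Psi(W_0)=f_0/f_1$ with $f_0\in\A^{S_n}$ and $f_1\in\A^\Omega$. Then $\vartheta(f_1)W_1-\vartheta(f_0)W_0$ lies in the kernel of $\Psi$. After multiplying $f_0$ and $f_1$ by a non-zero element of $\A^\Omega$, we may assume that it is zero. Applying $\Av_K$ and using (b) and (c), we obtain
\begin{equation}\label{averageeq}
\Xi_\chi(\Av_KW_1)=\kappa\sum_\epsilon\rho_\epsilon\cdot\epsilon\big(\mathbf E_\chi\Psi(W_1)/\Delta_1\big).
\end{equation}
Taking $W_1=W^\chi$, we see that it remains to prove
\begin{equation}\label{rhoeq}
\rho_\epsilon=\prod_{\epsilon_i=-1}X_i^{N-a_\chi}.
\end{equation}

Apply \eqref{averageeq} to the vectors in $\vartheta(\A^{S_n})W^\chi$, use the last assertion of Lemma \ref{felemma}, and take $\A$-linear combinations. This shows that
\begin{equation}\label{regulareq}
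\sum_\epsilon\rho_\epsilon\,f(X;X^\epsilon)\,\epsilon(\mathbf E_\chi/\Delta_1)\quad\text{has only vertical poles}
\end{equation}
for every Laurent polynomial $f(X;X')$ that is symmetric in $X'$.

Fix $\epsilon$ and a non-vertical prime divisor $D$, and let $\epsilon'\neq\epsilon$. The tuples $X^\epsilon$ and $X^{\epsilon'}$ agree up to order on $D$ only in the following case: $\epsilon$ and $\epsilon'$ differ in exactly two places $i,j$, and $D$ is the divisor $X_i^{\epsilon_i}X_j^{\epsilon_j}=1$. In that case let $h_{\epsilon'}$ be the product of the variables, so that $h_{\epsilon'}(X^\epsilon)-h_{\epsilon'}(X^{\epsilon'})$ has a simple zero along $D$. In every other case choose a symmetric polynomial $h_{\epsilon'}$ for which this difference does not vanish identically on $D$. Put
$$f(X;X')=\prod_{\epsilon'\neq\epsilon}\big(h_{\epsilon'}(X')-h_{\epsilon'}(X^{\epsilon'})\big).$$
Only the term $\epsilon$ survives in \eqref{regulareq}, and $f(X;X^\epsilon)$ has the same order along $D$ as $\epsilon\Delta_1$. Hence $\rho_\epsilon$ has no non-vertical poles. Since $\epsilon\rho_\epsilon=\rho_\epsilon^{-1}$, it has no non-vertical zeros.

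By \eqref{xizeroeq}, $\Xi_0$ has the same order along $X_i=\alpha$ as along $X_i=\alpha^{-1}$. So $\rho_\epsilon$ has no vertical zeros or poles either, and it is a constant $c_\epsilon$ times a monomial. Again by \eqref{xizeroeq},
$$\rho_\epsilon(X^{-1})=\rho_\epsilon(X)\prod_{\epsilon_i=-1}X_i^{2(a_\chi-N)},$$
so the monomial is the one in \eqref{rhoeq}. Thus $\Omega$ acts on $(X_1\cdots X_n)^{(a_\chi-N)/2}\Xi_0$ by a character that is trivial on $S_n$ and has the value $c_\epsilon^{-1}$ at $\epsilon$. If $n\geq3$, then all reflections in $\Omega$ are conjugate, so this character is trivial. If $n=2$, take $f=1$ in \eqref{regulareq}. The poles of the two terms along $X_1X_2=1$ cancel only if $c_{(-1,-1)}=1$. This proves \eqref{rhoeq}.
\end{proof}

\begin{lemma}\label{valuelemma}
Let $(\pi,V)$ be a smooth representation of $G$, let $\ell$ be a Whittaker functional on $V$, and let $v\in V(m)$. Let $\lambda\in\Z^n$; if $e=0$, assume that $\lambda_2=\dots=\lambda_n=0$. Then
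$$\ell(\pi(\varpi^\lambda)T_\chi(v))=\delta_{\lambda,0}\,C_\chi\,\ell(v).$$
\end{lemma}
\begin{proof}
The assertion has the form $\ell\circ\pi(\varphi)=0$ for a function $\varphi\in C_c^\infty(G)$ that does not depend on $\pi$. It holds for all $\pi$ if the function $h\mapsto\int_U\varphi(uh)\psi_U(u)\,du$ is zero. By the Plancherel formula for Whittaker functions \cite{D}, this function is zero if it pairs to zero with all Whittaker functions of irreducible tempered representations. So we may assume that $\pi$ is irreducible, tempered and generic, and write $W$ for $v$. By Lemma \ref{kernellemma} we may also assume that $W(1)\neq0$. Then Lemma \ref{conductorlemma} shows that
\begin{equation}\label{polyeq}
X^{N-a_\chi}E_\chi(X^{-1})\ \text{ is a polynomial in }X.
\end{equation}

Suppose that $e=0$. Let $\Sigma_n$ be the sum over $\epsilon$ in \eqref{maineq}; it is a polynomial by Lemmas \ref{lowerlemma} and \ref{quadlemma}. Let $\Sigma_r$ be the same expression in $r$ variables. If $r\geq2$, then by \eqref{polyeq} the terms of $\Sigma_r$ with $\epsilon_r=-1$ vanish along $X_r=0$, because each has the factor $(1-X_1^{\epsilon_1}X_r^{-1})^{-1}$. The other terms restrict to the terms of $\Sigma_{r-1}$. Hence $\Sigma_n(X_1,0,\dots,0)=\Sigma_1=E_\chi(X_1)$. By \eqref{maineq} we get $\Psi(T_\chi(W);X_1,0,\dots,0)=C_\chi W(1)$, which is the assertion.

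Suppose that $e>0$. Let $l=N-(n-1)e$ and $J=K(l;e)$. The vector $W^\chi$ transforms by $\chi^{-1}$ under $J\cap Q$. By \eqref{iwahorieq}, the vector $W_1=\Av_{\bar Z(\p^{l+e})}W^\chi$ transforms by $\chi^{-1}$ under $H\cap J$, and $T_\chi(W)=\Av_{J\cap\bar R}W_1$. Lemmas \ref{invlemma}, \ref{typelemma} ii) and \ref{kernellemma} give
$$\Psi(W_1)=\kappa\,\Psi(W^\chi)=C_\chi W(1).$$
By Lemma \ref{felemma}, $\Psi(\pi(w_l)W_1)$ is then a constant multiple of
$$\prod_iX_i^{N-a_\chi}E_\chi(X_i^{-1})/E_{\chi^{-1}}(X_i).$$
By \eqref{polyeq} this is a power series, so it involves only $\lambda$ with $\lambda_n\geq0$. Now $\pi(w_l)T_\chi(W)$ is the average of $\pi(w_l)W_1$ over $u(\OF^n)Z(\p^{e-l})$. This average preserves the value at $\varpi^\lambda$ if $\lambda_n\geq0$, and replaces it by zero otherwise. Hence $\Psi(\pi(w_l)T_\chi(W))=\Psi(\pi(w_l)W_1)$. Applying Lemma \ref{felemma} to $T_\chi(W)-W_1$, we conclude that $\Psi(T_\chi(W))=C_\chi W(1)$.
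\end{proof}

\begin{lemma}\label{optimallemma}
There is an irreducible, tempered, generic $(\pi,V)$ such that some $W\in V(m)$ has $W(1)\neq0$, and $V(M,\chi)=0$ for $ne\leq M<N$.
\end{lemma}
\begin{proof}
Choose an irreducible tempered representation $\pi_0$ of $\SO(3,F)\cong{\rm PGL}(2,F)$ as follows. If $m\leq2c$, let $\pi_0$ be unramified. If $m>2c$, let $\pi_0$ have conductor $m$: a unitary principal series if $m$ is even, and a supercuspidal representation if $m$ is odd. The conductor of $\chi\otimes\pi_0$ is $\max(m,2c)$. The newform $v_0$ of $\pi_0$ is fixed by $\Gamma_0(\p^m)$, and the Whittaker functional $\ell_0$ does not vanish at $v_0$.

Let $U'\subset U$ be the unipotent radical of the standard parabolic subgroup with Levi factor $\GL(1)^{n-1}\times\SO(3)$. Let $\bar P'$ be the opposite parabolic subgroup, with unipotent radical $\bar U'$. For unramified characters $\mu=(\mu_1,\dots,\mu_{n-1})$, consider the representation unitarily induced from $\mu\otimes\pi_0$ on $\bar P'$. The image of $\bar P'\cap K(m)$ in the Levi factor is $(\OF^\times)^{n-1}\times\Gamma_0(\p^m)$. So there is a $K(m)$-fixed section $f_\mu$ supported on $\bar P'K(m)$ with $f_\mu(1)=v_0$. The Whittaker functional is the Jacquet integral
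$$\ell(f_\mu)=\int\limits_{U'}\ell_0(f_\mu(u))\,\psi_U(u)^{-1}\,du.$$
It may be taken over a large compact subgroup independent of $\mu$ \cite{CS}, so it is a Laurent polynomial in the $\mu_i(\varpi)$.

Its constant term is the integral over those $u$ of the form $\bar uhk$ with $\bar u\in\bar U'$, $h\in\SO(3,F)$ and $k\in K(m)$. For such $u$, the equation $k=(\bar uh)^{-1}u$ is a block lower--upper factorization whose diagonal blocks have determinant $1$. Since $k$ is integral in a basis of $L_m$, so is $u$. Being unipotent and upper triangular, $u$ lies in $K(m)$. The constant term is therefore $\mathrm{vol}(U'\cap K(m))\,\ell_0(v_0)\neq0$.

Choose unitary $\mu$ with $\ell(f_\mu)\neq0$. The induced representation is a direct sum of irreducible tempered representations; let $\pi$ be its generic summand. The projection of $f_\mu$ gives $W\in V(m)$ with $W(1)\neq0$. The parameter of $\pi$ is the sum of that of $\pi_0$ and the characters $\mu_i^{\pm1}$. Hence $a_\chi=\max(m,2c)+(2n-2)c=N$. Every character in the cuspidal support of $\pi$ is unramified or has conductor $m/2>c$. By Lemmas \ref{typelemma} and \ref{rationallemma}, $\Psi$ is injective on $V(M,\chi)$. Lemma \ref{lowerlemma} now shows that $V(M,\chi)=0$ for $M<N$.
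\end{proof}

\begin{theorem}
Let $n\geq2$ and $m\geq0$, let $\chi$ have conductor $c>0$, and let $N=\max(m+(2n-2)c,2nc)$. The operator $T_\chi:V(m)\to V(N,\chi)$ of \eqref{twisteq} has properties i)--iv) of the Main Theorem, with $C_\chi$ as in \eqref{consteq}.
\end{theorem}
\begin{proof}
If every Whittaker functional vanishes at $v$, then $T_\chi(v)=0$ by Lemma \ref{kernellemma}. Conversely, Lemma \ref{valuelemma} gives $\ell(T_\chi(v))=C_\chi\ell(v)$ for every Whittaker functional $\ell$, and $C_\chi\neq0$. Together with the uniqueness of Whittaker functionals on an irreducible representation, this proves i). Part ii) follows from Lemma \ref{valuelemma} and \eqref{zetasumeq}. Part iii) is Lemma \ref{valuelemma} if $\chi^2\neq1$, and Lemma \ref{quadlemma} if $\chi^2=1$. Part iv) follows from i) and Lemma \ref{optimallemma}.
\end{proof}

\begin{thebibliography}{JPSS}
\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).
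\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. \textbf{41} (1980).
\bibitem[C1]{C1} Y. Cheng, \emph{Rankin--Selberg integrals for $\SO_{2n+1}\times\GL_r$ attached to newforms and oldforms}, Math. Z. \textbf{301} (2022); arXiv:2106.12267.
\bibitem[C2]{C2} Y. Cheng, \emph{Local newforms for generic representations of $p$-adic $\SO_{2n+1}$: Reduction}, with an appendix by C.-H. Lo, arXiv:2605.15678.
\bibitem[D]{D} P. Delorme, \emph{Formule de Plancherel pour les fonctions de Whittaker sur un groupe r\'eductif $p$-adique}, Ann. Inst. Fourier \textbf{63} (2013).
\bibitem[GPR]{GPR} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. \textbf{1254}, Springer, 1987.
\bibitem[G]{G} B.~H. Gross, \emph{On the Langlands correspondence for symplectic motives}, Izv. Math. \textbf{80} (2016).
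\bibitem[HKP]{HKP} T. Haines, R. Kottwitz and A. Prasad, \emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. \textbf{25} (2010).
\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981).
\bibitem[J]{J} F. Januszewski, \emph{On $p$-adic $L$-functions for $\GL(n)\times\GL(n-1)$ over totally real fields}, arXiv:1111.1818.
\bibitem[JS]{JS} D. Jiang and D. Soudry, \emph{Generic representations and local Langlands reciprocity law for $p$-adic $\SO_{2n+1}$}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.
\bibitem[JR1]{JR1} J. Johnson-Leung and B. Roberts, \emph{Twisting of paramodular vectors}, arXiv:1307.2605.
\bibitem[JR2]{JR2} J. Johnson-Leung and B. Roberts, \emph{Twisting of Siegel paramodular forms}, arXiv:1404.4596.
\bibitem[JR3]{JR3} J. Johnson-Leung and B. Roberts, \emph{Fourier coefficients for twists of Siegel paramodular forms (expanded version)}, arXiv:1505.05463.
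\bibitem[K]{K} E. Kaplan, \emph{Complementary results on the Rankin--Selberg gamma factors of classical groups}, J. Number Theory \textbf{146} (2015).
\bibitem[KMS]{KMS} D. Kazhdan, B. Mazur and C.-G. Schmidt, \emph{Relative modular symbols and Rankin--Selberg convolutions}, J. Reine Angew. Math. \textbf{519} (2000).
\bibitem[O]{O} T. Okazaki, \emph{Local Whittaker-newforms for ${\rm GSp}(4)$ matching to Langlands parameters}, arXiv:1902.07801.
\bibitem[RS]{RS} B. Roberts and R. Schmidt, \emph{Local newforms for ${\rm GSp}(4)$}, Lecture Notes in Math. \textbf{1918}, Springer, 2007.
\bibitem[R]{R} A. Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998).
\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.
\bibitem[So]{So} D. Soudry, \emph{Rankin--Selberg convolutions for $\SO_{2l+1}\times\GL_n$: local theory}, Mem. Amer. Math. Soc. \textbf{105} (1993), no.~500.
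\bibitem[T]{T} P.-Y. Tsai, \emph{On newforms for split special odd orthogonal groups}, Ph.D. thesis, Harvard University, 2013.
\end{thebibliography}

\end{document}
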